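\documentclass[11pt, a4paper]{amsart}

\usepackage{amsfonts,amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{rem}[theorem]{Remark}
\newtheorem{exa}[theorem]{Example}

\newcommand\card{\operatorname{card}}
\newcommand\ab{\mathrm{ab}}
\newcommand\co{\mathrm{co}}
\newcommand\eps{\varepsilon}
\newcommand\Spec{\operatorname{Spec}}
\newcommand\CH{\operatorname{CH}}
\newcommand\BB{\mathcal B}
\newcommand\CC{\mathcal C}
\newcommand\cS{\mathcal S}
\newcommand\NN{\mathbb{N}}
\newcommand\ZZ{\mathbb{Z}}
\newcommand\QQ{\mathbb{Q}}
\newcommand\GG{\mathbb{G}}
\DeclareMathOperator{\id}{id}

\numberwithin{equation}{section}

\title[Cubic generators and the Noether problem]
{Cubic generators and the Noether problem for Hopf algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

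\begin{document}

\begin{abstract}
Kassel and Masuoka asked when the generic base algebra~$\BB_H$ of a finite-dimensional Hopf algebra~$H$
is a localized polynomial algebra. They proved that it is one if $H$ is pointed and its abelianization~$H_{\ab}$
is a group algebra, with a bound on the degrees of the generators that grows with~$H_{\ab}$.
We show that, for every finite-dimensional pointed Hopf algebra over every field, $\BB_H$ is freely generated
by polynomials of degree at most three, some of which are inverted.
The bound is optimal, and the theorem extends to the algebra of $H_{\ab}$-coinvariants
attached to a pointed Hopf algebra of any dimension.

We then assume only that $H_{\ab}$ is pointed. Over an algebraically closed field we prove that the answer is positive
if and only if the determinants of the simple $H$-comodules generate the group of group-like elements of~$H_{\ab}$.
Finally, the answer is negative for the algebra of complex functions on each alternating group of degree at least four.
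\end{abstract}

\maketitle

\section{Introduction}

A finite group~$G$ permutes by translation a set of indeterminates~$t_g$ ($g\in G$) over a field~$k$.
Noether's problem asks whether the fixed field $k(t_g \,|\, g\in G)^G$ is purely transcendental over~$k$.
This is so for abelian groups when $k$ has enough roots of unity (Fischer\,\cite{Fi})
and for $p$-groups in characteristic~$p$ (Kuniyoshi and Gasch\"utz, see\,\cite{Ga}).
Counterexamples are due to Swan\,\cite{Sw} over~$\QQ$ and to Saltman\,\cite{Sa} over~$\mathbb C$.
A recent preprint by Scavia, Tschinkel and Zhang\,\cite{STZ} gives a positive answer for all alternating groups.

Aljadeff and Kassel\,\cite{AK} constructed from any Hopf algebra~$H$ a commutative domain~$\BB_H$,
the \emph{generic base algebra}, whose elements are rational functions in variables~$t_x$ ($x\in H$).
For finite-dimensional~$H$, Kassel and Masuoka\,\cite{KM2} posed the \emph{generalized Noether problem}~(GNP):
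can $\BB_H$ be obtained by localizing a polynomial algebra in finitely many variables?
They answered it affirmatively when $H$ is pointed and its largest commutative quotient~$H_{\ab}$ is a group algebra.
The second condition follows from the first in characteristic zero, but not in characteristic~$p$.
Their precise result (\cite[Th.\,4.4 and\,4.6]{KM2}) is that
\begin{equation}\label{eq-main}
\BB_H = k[u_1^{\pm 1}, \ldots, u_{\ell}^{\pm 1}, u_{\ell+1}, \ldots, u_n] \, ,
\end{equation}
where $n = \dim H$ and $\ell$ is the number of group-like elements of~$H$.
The degrees of $u_1, \ldots, u_\ell$ are at most $1 + \sum_i \, (p_i^{e_i} - 1)$ if
$H_{\ab}$ is the group algebra of $\prod_i \ZZ/p_i^{e_i}$, and the other generators are at most quadratic.

Our first result (Theorem\,\ref{th-cubic}) establishes\,\eqref{eq-main}
for \emph{all} finite-dimensional pointed Hopf algebras over \emph{all} fields, with generators of degree \emph{at most three}.
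It also holds in infinite dimension for an algebra of coinvariants~$\CC_H$,
which equals~$\BB_H$ if, for instance, $H$ has finitely many group-like elements.
In finite dimension and characteristic~$\neq 2$ the best possible degree is exactly $\min(3, \dim H_{\ab})$ (Proposition\,\ref{prop-sharp}).
Over a perfect field, $\BB_H$ has the shape\,\eqref{eq-main} only if $H$ is pointed (Proposition\,\ref{prop-converse}).

Two aspects of this theorem have separate antecedents.
In finite dimension, the existence of free generators, with no control on their degrees,
can be deduced from Rosenlicht's theorem on homogeneous spaces of split solvable groups (\cite[Th.\,5]{Ro}; see\,\cite{Br}).
For functions on a $p$-group in characteristic~$p$ it is found in the work of Campbell and Chuai\,\cite{CC}
and of Fleischmann and Woodcock\,\cite{FW}.
On the other hand, by\,\cite[Cor.\,4.4]{KM1} the algebra~$\BB_H$ has a redundant system of generators consisting of quadratic and cubic
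polynomials and of their convolution inverses. Cubic invariants of the regular representation of a finite group
also occur in orbit recovery (see\,\cite{BGHR, EK}).
What is new is that generators can be found that are free and of degree at most three at the same time.

Our second result (Theorem\,\ref{th-criterion}) concerns Hopf algebras that need not be pointed.
Over an algebraically closed field it settles~(GNP) whenever $H_{\ab}$ is pointed:
the answer is positive exactly when the determinants of the simple $H$-comodules generate the group of group-like elements of~$H_{\ab}$.
This condition already fails in dimension eight.
The hypothesis on~$H_{\ab}$ cannot be removed. Indeed, we show in Theorem\,\ref{th-alt} that (GNP) has a negative answer for
the algebra of complex functions on the alternating group~$\mathfrak A_n$ for every $n\geq 4$.
In particular, (GNP) for function algebras is strictly stronger than Noether's problem.
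We do not obtain a criterion valid for all finite-dimensional Hopf algebras.

The ground field~$k$ is arbitrary unless we say otherwise, and $\otimes$ stands for~$\otimes_k$.

\section{Comodule algebras over pointed Hopf algebras}\label{sec-prelim}

This section contains three lemmas on which both main theorems rest.

\subsection{Notation and known facts}\label{subsec-facts}

The coproduct, counit and antipode of a Hopf algebra~$H$ are written $\Delta(x) = x_1 \otimes x_2$, $\eps$ and~$S$,
and $G(H)$ is its group of group-like elements.
Comodules are right comodules by default. We write $\delta(v) = v_0 \otimes v_1$ for the coaction on a comodule~$V$, and
$V^{\co} = \{ v \,|\, \delta(v) = v\otimes 1\}$.

We use the following properties of a \emph{pointed} Hopf algebra~$H$, that is, one whose coradical is~$k[G(H)]$.

\begin{itemize}
\item[(P1)]
For $n\geq 1$, the term~$H_n$ of the coradical filtration is spanned by elements~$x$ such that
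$\Delta(x) \in h\otimes x + x\otimes g + H_{n-1}\otimes H_{n-1}$ for some $g,h \in G(H)$
(Taft--Wilson; see\,\cite[Th.\,5.4.1]{Mo}).

\item[(P2)]
A quotient Hopf algebra~$K$ of~$H$ is pointed, and $G(H) \to G(K)$ is onto (\cite[Cor.\,5.3.5]{Mo}).
By a theorem of Masuoka\,\cite{Ma1}, $H$ is faithfully coflat over~$K$; in particular, it is an injective $K$-comodule
(see also\,\cite[Introduction and Sect.\,2]{Sk}).

\item[(P3)]
A non-zero $H$-comodule has a one-dimensional subcomodule.
Hence every comodule~$V$ has a \emph{triangular basis}: a well-ordered basis such that
$\delta(b) \in b\otimes g_b + V_{<b} \otimes H$, where $g_b \in G(H)$ and $V_{<b}$ is the span of the basis vectors preceding~$b$.
It may be chosen to begin with any linearly independent family of vectors each of which spans a subcomodule.
The same holds for left comodules.
\end{itemize}

\emph{Free generators} of a commutative $R$-algebra are generators that are algebraically independent over~$R$.
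If $(z_i)$ is a well-ordered family of free generators and
$z'_i \in R^{\times} z_i + R[z_j \,|\, j<i]$ for all~$i$,
then $(z'_i)$ is again a family of free generators. We call this a \emph{triangular change of variables}.
If $R \subset R'$ are comodule algebras and $R'$ has coinvariant free generators over~$R$,
then these freely generate $R'^{\,\co}$ over~$R^{\co}$.

\subsection{Elementary extensions}

\begin{lemma}\label{lem-elementary}
Let $L$ be a commutative pointed Hopf algebra and $K \neq L$ a Hopf subalgebra containing~$G(L)$.
There exist $x\in L \setminus K$ and $g\in G(L)$ such that
\begin{equation}\label{eq-x}
\Delta(x) \in 1\otimes x + x\otimes g + K\otimes K \, , \qquad S(x) \in - g^{-1} x + K \, .
\end{equation}
The algebra $K' = K[x]$ is a Hopf subalgebra, and $(x^j)_{0\leq j<m}$ is a basis of the $K$-module~$K'$
for some $m \in \{2, 3, \ldots, \infty\}$.
\end{lemma}

We say that $K\subset K'$ is an \emph{elementary extension of degree}~$m$, and we set
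$F_j = \sum_{i\leq j} Kx^i$ and $F_{-1} = 0$.

\begin{proof}
Take $n$ minimal such that $L_n \not\subset K$, choose an element of $L_n \setminus K$ as in\,(P1),
and multiply it by~$h^{-1}$. This gives the first formula. The second follows from $S(x_1) x_2 = \eps(x)$.
Thus $K'$ is a Hopf subalgebra, each $F_j$ is a subcoalgebra stable under~$S$, and
\begin{equation}\label{eq-filtration}
\Delta(bx^j) \in b_1 \otimes b_2 x^j + F_j \otimes F_{j-1} \qquad (b\in K) \, .
\end{equation}
Consequently, $b\mapsto bx^j$ induces a surjection $K \to F_j/F_{j-1}$ of left $K$-Hopf modules.
By the fundamental theorem of Hopf modules, $K$ is a simple Hopf module, so this map is zero or bijective.
Let $m$ be the least~$j$ for which it is zero, or $m = \infty$ if there is no such~$j$.
If $m$ is finite, then $F_{m-1} = K'$. In either case we obtain the required basis.
\end{proof}

\subsection{Adjoining variables to a cleft algebra}

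Let $K$ be a commutative pointed Hopf algebra. A commutative $K$-comodule algebra~$R$ is \emph{cleft}
if there is a colinear map $\gamma: K \to R$ sending $G(K)$ into~$R^{\times}$.
Such a map has a convolution inverse~$\gamma^{-1}$, which satisfies $\delta(\gamma^{-1}(a)) = \gamma^{-1}(a_2) \otimes S(a_1)$, and
\begin{equation}\label{eq-normal}
R^{\co} \otimes K \longrightarrow R \, ; \quad b\otimes a \longmapsto b\, \gamma(a)
\end{equation}
is bijective (see\,\cite[Lemma\,5.2.10 and Sect.\,7.2]{Mo}).
The next statement is a form of the classical no-name lemma.

\begin{lemma}\label{lem-noname}
Let $R \subset R'$ be commutative $K$-comodule algebras, with $R$ cleft.
Suppose that $R'$ has a well-ordered family $(z_i)_{i\in I}$ of free generators over~$R$ such that
$\delta(z_i) \in z_i \otimes g_i + R[z_j \,|\, j<i] \otimes K$, where $g_i \in G(K)$.
Then $R'^{\,\co}$ has a family of free generators over~$R^{\co}$ indexed by~$I$.
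\end{lemma}

\begin{proof}
For every $z\in R'$ the element $\pi(z) = z_0 \, \gamma^{-1}(z_1)$ is coinvariant.
Since $\pi(z_i) \in \gamma(g_i)^{-1} z_i + R[z_j \,|\, j<i]$,
passing from $(z_i)$ to~$(\pi(z_i))$ is a triangular change of variables.
\end{proof}

In the third lemma the Hopf algebra grows along with the comodule algebra.
For $p$-groups, compare the Artin--Schreier towers of\,\cite{FW}.

\begin{lemma}\label{lem-onevar}
Let $K\subset K' = K[x]$ be an elementary extension of degree~$m$, let $R$ be a cleft commutative $K$-comodule algebra, and let $B = R^{\co}$.
Suppose that the coaction of~$R$ extends to a $K'$-comodule algebra structure on the polynomial algebra~$R[y]$ such that
\[
\delta(y) \in u \otimes x + y\otimes g + R\otimes K \qquad\text{with } u \in B^{\times} .
\]
Then $R[y]$ is cleft over~$K'$. If $m = \infty$, then $R[y]^{\co} = B$.
If $m<\infty$, then $R[y]^{\co} = B[w]$, where $w$ has degree~$m$ in~$y$ and its leading coefficient is a unit of~$R$.
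\end{lemma}

\begin{proof}
After dividing $y$ by~$u$ we may assume $u=1$.
Let $\psi_0: R \to B\otimes K$ be the inverse of\,\eqref{eq-normal}.
Define $\lambda: R[y] \to B$ by $\lambda(f) = (\id\otimes\, \eps)\, \psi_0(f(0))$, and set
\[
\psi = (\lambda\otimes\id) \circ \delta : R[y] \longrightarrow B\otimes K' \, .
\]
This map is $B$-linear and colinear, and it extends~$\psi_0$. For $r\in R$ we have
\[
\psi(r y^j) \in \psi_0(r)\, (1\otimes x^j) + B\otimes F_{j-1} \, .
\]
By Lemma\,\ref{lem-elementary}, $\psi$ therefore maps the subcomodule $M = \bigoplus_{j<m} Ry^j$ isomorphically onto~$B\otimes K'$.
It follows that $M^{\co} = B$ and that $a\mapsto (\psi|_M)^{-1}(1\otimes a)$ is a colinear extension of~$\gamma$ to~$K'$.
This proves cleftness and settles the case $m = \infty$.

For finite~$m$, the comodule $M' = M \oplus Ry^m$ is the direct sum of the subcomodules $M$ and $M' \cap \ker\psi$.
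The class of $\gamma(g)^{-m} y^m$ in~$M'/M$ is coinvariant, so it lifts to a coinvariant element $w\in M'$.
Euclidean division gives $R[y] = \bigoplus_{i\geq 0} Mw^i$, whence $R[y]^{\co} = B[w]$.
\end{proof}

\section{The generic base algebra}\label{sec-generic}

We recall the definitions and results of\,\cite{AK, KM1, KM2} that are needed later.

\subsection{The free commutative Hopf algebra}\label{subsec-free}

Let $H$ be a Hopf algebra and $S(t_H)$ the symmetric algebra on a copy $\{t_x \,|\, x\in H\}$ of the vector space~$H$.
Degrees refer to the grading in which each~$t_x$ has degree one.
Let $C$ be a simple subcoalgebra of~$H$. Choose a basis~$(e_a)$ of a simple $C$-comodule, write
$\delta(e_b) = \sum_a e_a \otimes c_{ab}$, and put $\Theta_C = \det(t_{c_{ab}})$.
We call $C$ \emph{split} if the $c_{ab}$ are linearly independent, that is, if $C^*$ is a matrix algebra over~$k$.

We denote by~$\cS_H$ the localization of~$S(t_H)$ at all the~$\Theta_C$.
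This is Takeuchi's free commutative Hopf algebra on the coalgebra~$H$\,\cite{Ta}, written $S(t_H)_{\Theta}$ in\,\cite{KM2}.
The map $x\mapsto t_x$ is a coalgebra map $H \to \cS_H$, with convolution inverse $x\mapsto t_x^{-1}$.
For pointed~$H$ the inverted elements are the~$t_g$ with $g\in G(H)$.

Let $x\mapsto \bar x$ be the projection $H\to H_{\ab}$, and set $\bar G = G(H_{\ab})$.
The formula $\delta(t_x) = t_{x_1} \otimes \bar x_2$ makes $S(t_H)$ and~$\cS_H$ into $H_{\ab}$-comodule algebras. We have
\[
\delta(\Theta_C) = \Theta_C \otimes \det C \, , \qquad\text{where}\quad \det C = \det(\bar c_{ab}) \in \bar G \, .
\]
We call $\det C$ the \emph{determinant} of~$C$, or of its simple comodule.

\subsection{The algebras $\BB_H$ and $\CC_H$}\label{subsec-BC}

By definition, $\BB_H$ is the subalgebra of~$\cS_H$ generated by the elements
\[
\sigma(x,y) = t_{x_1} t_{y_1} t^{-1}_{x_2y_2} \quad\text{and}\quad
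\sigma^{-1}(x,y) = t_{x_1y_1} t^{-1}_{x_2} t^{-1}_{y_2} \qquad (x,y\in H) \, .
\]
It is contained in $\CC_H = \cS_H^{\co}$.
By\,\cite[Prop.\,3.4]{KM2}, we have $\BB_H = \CC_H$ if $H$ is finite-dimensional, commutative, cocommutative,
or pointed with $G(H)$ finite.
A direct computation shows that $\CC_H$ contains the cubic polynomials
\[
q_{x,y} = t_{x_1} \, t_{y_1} \, t_{S(x_2y_2)}
\]
of\,\cite[Sect.\,4]{KM1}.

Suppose that $H$ is finite-dimensional. By\,\cite[Sect.\,3.1 and Th.\,3.6]{KM1}, $\BB_H$ is a finitely generated left coideal subalgebra
of~$\cS_H$, its augmentation ideal generates the kernel of $\cS_H \to H_{\ab}$, and $\cS_H$ is finite and faithfully flat over~$\BB_H$.
Hence $\BB_H$ has Krull dimension~$\dim H$, and the map
\begin{equation}\label{eq-Galois}
\cS_H \otimes_{\BB_H} \cS_H \longrightarrow \cS_H \otimes H_{\ab} \, ; \quad a\otimes b \longmapsto (a\otimes 1)\, \delta(b)
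\end{equation}
is bijective, its inverse being induced by $a\otimes b \mapsto aS(b_1) \otimes b_2$.
In geometric terms, $\Spec \cS_H$ is the group~$\GG$ of units of the algebra~$H^*$,
and $\Spec \BB_H$ is its quotient by the finite subgroup scheme $\Gamma = \Spec H_{\ab}$.

\section{The pointed case}\label{sec-pointed}

In this section we construct free generators of degree at most three and show that neither the bound nor the hypothesis can be improved.

\subsection{Free generators of degree at most three}

\begin{theorem}\label{th-cubic}
Let $H$ be a pointed Hopf algebra of any dimension over any field.
There are algebraically independent homogeneous polynomials $u_i$ $(i\in I)$ and $v_j$ $(j\in J)$ in~$S(t_H)$,
all of degree~$\leq 3$, such that
\[
\CC_H = k[\, u_i^{\pm 1}, \, v_j \,|\, i\in I, \, j\in J \,] \, .
\]
The $u_i$ are monomials in the variables~$t_g$ $(g\in G(H))$.
If $H_{\ab}$ is a group algebra, the $v_j$ can be taken to be monomials of degree two.

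If $H$ has finite dimension~$n$, then $\BB_H = \CC_H$, $\card I = \card G(H)$ and $\card I + \card J = n$.
In particular, \textup{(GNP)} has a positive answer for~$H$.
\end{theorem}

The cases of finite group algebras and of several families such as the Taft algebras were treated,
with other generators, in\,\cite{AHN} and\,\cite{IK} before the general result of\,\cite{KM2}.
Here is a case that \cite[Th.\,4.4]{KM2} does not cover.

\begin{exa}
Let $G$ be a group of order $n = p^e$, let $k$ have characteristic~$p$, and let $H$ be the algebra of functions $G\to k$.
Then $H$ is pointed and $G(H)$ is trivial. With $\tau = \sum_g t_g$, the theorem gives
\[
k[\, t_g \,|\, g\in G\,]^G\, [\tau^{-1}] = k[\tau^{\pm 1}, v_2, \ldots, v_n] \, , \qquad \deg v_j \leq 3 \, .
\]
Thus Noether's field for~$G$ is generated by a transcendence basis of polynomials of degree at most three.
For comparison, the degree bound of\,\cite{FKW} for such a localization is $\card G$.
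\end{exa}

The proof of the theorem is divided into three lemmas. They deal in turn with commutative group algebras,
with elementary extensions, and with the passage from~$H_{\ab}$ to~$H$.

For an abelian group~$A$, let $T_A$ be the free abelian group on the symbols~$t_a$ ($a\in A$), written multiplicatively.
Let $Y_A$ be the kernel of $T_A \to A$, $t_a\mapsto a$. Then $\CC_{k[A]} = k[Y_A]$.

\begin{lemma}\label{lem-lattice}
The group~$Y_A$ has a basis consisting of~$t_1$ and of monomials of the form $t_a t_b t_c$.
\end{lemma}

\begin{proof}
Every abelian group is the union of a continuous well-ordered chain of subgroups that starts at the trivial group
and has cyclic successive quotients. So let $A' = \langle A, s\rangle$, with $m = [A':A] \in \{2, \ldots, \infty\}$.
It suffices to complete a basis of~$Y_A$ to a basis of~$Y_{A'}$ by cubic monomials.

The cosets $s^jA$, where $j$ runs over $P = \{ j\in\ZZ \,|\, -m/2 \leq j < m/2 \}$, form a partition of~$A'$.
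Well-order $A'\setminus A$ by listing $s$ first, and then the remaining elements of these cosets in the order $j = -1, 1, -2, 2, \ldots$.
For $z \neq s$ in~$s^jA$, where $j \in P \setminus \{0\}$ has sign $\eta = \pm 1$, put
\[
u_z = t_z \; t_{s^{-\eta}} \; t_{s^{\eta} z^{-1}} \in Y_{A'} \, .
\]
Each of $s^{-\eta}$ and $s^{\eta}z^{-1}$ lies in~$A$ or precedes~$z$.
Therefore the $t_a$ ($a\in A$), the element~$t_s$ and the~$u_z$ form a basis of~$T_{A'}$.
Let $\nu: T_{A'} \to \ZZ$ be the exponent of~$t_s$ in this basis.
Then $Y_{A'} \cap \ker\nu$ is the direct product of~$Y_A$ and the free abelian group on the~$u_z$.

If $m=\infty$, then $\nu$ vanishes on~$Y_{A'}$ and we are done.
Otherwise $\nu(Y_{A'}) \subset m\ZZ$, and it remains to find a cubic monomial of~$Y_{A'}$ on which $\nu = \pm m$.
For $m=2$ take $t_s^2\, t_{s^{-2}}$.
For $m\geq 3$, induction on~$z$ gives $\nu(t_z) = j$ whenever $z\in s^jA$ and $j\in P$.
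With $r = \lfloor m/2 \rfloor$ we have $r+1-m \in P$, so that
\[
\nu(t_{s^{-1}} \, t_{s^{-r}} \, t_{s^{r+1}}) = -1 - r + (r+1-m) = -m \, . \qedhere
\]
\end{proof}

The next lemma is the main step. Its point is that the generator~$w$ of Lemma\,\ref{lem-onevar}, which has degree~$m$ in~$y$,
can be exchanged for a cubic polynomial, however large $m$~is.

\begin{lemma}\label{lem-step}
If $K\subset K' = K[x]$ is an elementary extension, then $\CC_{K'}$ is freely generated over~$\CC_K$
by polynomials of the form~$q_{x,z}$ with $z\in K'$.
\end{lemma}

\begin{proof}
Let $g$, $m$ and $F_j$ be as in Lemma\,\ref{lem-elementary}.
By\,(P3), $K$ has a well-ordered basis~$\mathbb B$ containing~$G(K)$ such that
$\Delta(b) \in h_b \otimes b + K\otimes K_{<b}$, with $h_b\in G(K)$.
Order lexicographically the set
\[
\Lambda = \{ (j,b) \,|\, 1\leq j<m, \; b\in \mathbb B \} \setminus \{ (1,g^{-1}) \} \, .
\]
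The antipode of~$K'$ is an involution preserving each~$F_j$.
Hence, for $j<m$, the elements $S(bx^j)$ with $b\in\mathbb B$ form a basis of~$F_j$ modulo~$F_{j-1}$.
Moreover, $S(g^{-1}x) \in -x + K$. It follows that $t_x$ and the elements
$z_{j,b} = t_{S(bx^j)}$, $(j,b) \in \Lambda$, are free generators of~$\cS_{K'}$ over~$\cS_K$.

For $(j,b)\in\Lambda$ put $v_{j,b} = q_{x,\, bx^{j-1}}$.
By\,\eqref{eq-x} and\,\eqref{eq-filtration}, the difference $v_{j,b} - t_1 \, t_{b_1} t_{S(b_2x^j)}$
is a sum of products $t_a t_{a'} t_{a''}$ with $a\in K + kx$ and $a', a'' \in F_{j-1}$. Therefore
\begin{equation}\label{eq-triangular}
v_{j,b} \in t_1 t_{h_b} \, z_{j,b} + \cS_K[t_x]\, [\, z_{\lambda} \,|\, \lambda < (j,b) \,] \, .
\end{equation}
Thus the coinvariant elements~$v_{\lambda}$ ($\lambda\in\Lambda$) freely generate $\cS_{K'}$ over~$\cS_K[t_x]$.
Set $D = \CC_K[\, v_\lambda \,|\, \lambda\in\Lambda\,]$.
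Lemma\,\ref{lem-onevar} applies with $R = \cS_K$, $\gamma(a) = t_a$, $y = t_x$ and $u = t_1$.
If $m = \infty$, it gives $\CC_{K'} = D$, as required.

Assume from now on that $m$ is finite. Then $\CC_{K'} = D[w]$, where $w\in \cS_K[t_x]$ has degree~$m$ in~$t_x$
and an invertible leading coefficient. We shall prove that $w$ may be replaced by
\[
f = q_{x,\, x^{m-1}} \, .
\]

Give weight~$0$ to~$\cS_K$, weight~$1$ to~$t_x$ and weight~$j$ to~$z_{j,b}$,
and let $W_d$ be the space of polynomials of weight~$\leq d$. Then $t_a \in W_j$ for all $a\in F_j$.
For $b\in K$ and $1\leq j\leq m$, the formulas\,\eqref{eq-x} show that $q_{x,\, bx^{j-1}} \in W_j$ and that
\begin{equation}\label{eq-top}
q_{x,\, bx^{j-1}} \equiv \sum_{e=0}^{1} \, \sum_{i=0}^{j-1} \, (-1)^{j-i-e} \binom{j-1}{i} \,
t_{x^e} \; t_{b_1x^i} \; t_{S(b_2) g^{-j} x^{j-i-e}} \pmod{W_{j-1}} \, .
\end{equation}
Consider the $\cS_K$-algebra map
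\[
\rho: \cS_{K'} \longrightarrow \cS_K[T] \, ; \quad t_{ax^i} \longmapsto t_a \, T^i \qquad (a\in K, \; 0\leq i<m) \, .
\]
It sends $W_d$ to polynomials of degree~$\leq d$ in~$T$.
If $j<m$, the terms of\,\eqref{eq-top} with $e=0$ and $e=1$ cancel in pairs under~$\rho$. Hence
\begin{equation}\label{eq-drop}
\deg_T \rho(v_{j,b}) < j \, .
\end{equation}
If $j=m$ and $b=1$, the pairs with $i\geq 1$ still cancel.
The term with $i=e=0$ now lies in~$W_{m-1}$, because $F_m = F_{m-1}$.
Only the term with $i=0$, $e=1$ remains, so that
\begin{equation}\label{eq-lead}
\rho(f) = (-1)^{m-1} \, t_1^2 \, t_{g^{-m}} \, T^m + \text{terms of lower degree} \, .
\end{equation}

Now use $t_x$ and the~$v_{j,b}$ as variables over~$\cS_K$, with weights $1$ and~$j$.
Since $v_{j,b} \in W_j$, induction on~$\Lambda$ by means of\,\eqref{eq-triangular}
shows that $z_{j,b}$ has weight~$\leq j$ in these new variables.
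Hence $f = c\, t_x^m + f'$, where $c\in\cS_K$ and $f'$ is an $\cS_K$-linear combination of monomials in the new variables
that have weight~$\leq m$ and are different from~$t_x^m$.
Each of these monomials has degree~$<m$ in~$t_x$, and by\,\eqref{eq-drop} its image under~$\rho$ has degree~$<m$.
Comparison with\,\eqref{eq-lead} yields $c\, t_1^m = (-1)^{m-1} t_1^2 \, t_{g^{-m}}$. So $c$ is a unit of~$\cS_K$.

The element $f\in D[w]$ thus has degree~$m$ in~$t_x$, which forces $f = c'w + c''$ with $c', c''\in D$.
Comparing leading coefficients, we find that $c'$ is a unit of~$\cS_K$. Being coinvariant, it is a unit of~$\CC_K$.
Therefore $f$ and the~$v_\lambda$ freely generate $\CC_{K'}$ over~$\CC_K$.
\end{proof}

\begin{lemma}\label{lem-reduction}
Let $H$ be pointed and $K = H_{\ab}$. There is an injective $K$-colinear map $\phi: K \to H$ with $\phi(\bar G) \subset G(H)$.
If $\cS_K$ is embedded in~$\cS_H$ by $t_a \mapsto t_{\phi(a)}$, then
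\[
\CC_H = \CC_K [\, v_y \,|\, y\in Y \,] \, [\, v_g^{-1} \,|\, g\in G' \,] \, ,
\]
where $G' = G(H) \setminus \phi(\bar G)$, the set~$Y$ contains~$G'$, and the $v_y$ are quadratic forms, algebraically independent over~$\CC_K$.
For $g\in G'$ we have $v_g = t_g \, t_{\phi(\bar g^{-1})}$.
If $K$ is a group algebra, all the~$v_y$ can be taken to be monomials.
\end{lemma}

\begin{proof}
By\,(P2) we can choose a set-theoretic section $\bar G \to G(H)$ and extend the resulting colinear map $k[\bar G] \to H$
to a colinear map $\phi: K\to H$. It is injective because it is injective on the socle~$k[\bar G]$ of~$K$.
The subcomodule $\phi(K) \cap kG'$ is semisimple, so it lies in~$\phi(k[\bar G])$ and is therefore zero.
As $\phi(K) \cong K$ is an injective comodule, we have $H = \phi(K) \oplus N$ for some $K$-subcomodule $N$ containing~$G'$.

Let $Y$ be a triangular basis of~$N$ beginning with~$G'$.
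Then $\cS_H$ is the polynomial algebra $\cS_K[\, t_y \,|\, y\in Y\,]$ with the~$t_g$ ($g\in G'$) inverted.
For $y\in Y$, with $K$-coaction $y_0 \otimes y_1$, put
\[
v_y = t_{y_0} \, t_{\phi(S(y_1))} \, .
\]
We have $\delta(v_y) = t_{y_0} t_{\phi(S(y_3))} \otimes y_1 S(y_2) = v_y \otimes 1$.
Furthermore, $v_y$ is congruent to $t_{\phi(g_y^{-1})} \, t_y$ modulo $\sum_{y'<y} \cS_K\, t_{y'}$,
with equality when $y$ spans a subcomodule.
So we have made a triangular change of variables, and inverting~$t_g$ amounts to inverting~$v_g$.
Taking coinvariants gives the formula for~$\CC_H$.
If $K$ is a group algebra, we may choose $Y$ so that each of its elements spans a subcomodule.
\end{proof}

\begin{proof}[Proof of Theorem\,\ref{th-cubic}]
By Lemma\,\ref{lem-elementary}, $K = H_{\ab}$ is the union of a continuous well-ordered chain $(K_\alpha)$ of Hopf subalgebras
in which $K_0 = k[\bar G]$ and each $K_\alpha \subset K_{\alpha+1}$ is elementary.
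By Lemma\,\ref{lem-lattice}, $\CC_{K_0}$ is a Laurent polynomial algebra on monomials of degree~$\leq 3$.
By Lemma\,\ref{lem-step}, $\CC_{K_{\alpha+1}}$ is a polynomial algebra over~$\CC_{K_\alpha}$ on cubic forms.
At a limit ordinal, $\CC_{K_\alpha}$ is the union of the preceding algebras.
This describes~$\CC_K$, and Lemma\,\ref{lem-reduction} then gives the stated description of~$\CC_H$.

If $\dim H = n$ is finite, then $\card I + \card J$ is the Krull dimension~$n$ of~$\BB_H$.
Also, $\card I$ is the rank of $\BB_H^\times/k^\times \cong \ker(\ZZ^{G(H)} \to \bar G)$, which is $\card G(H)$.
\end{proof}

\subsection{Optimality}

For a finite-dimensional pointed Hopf algebra~$H$, let $\beta(H)$ be the least~$d$ such that\,\eqref{eq-main} holds
with polynomials $u_1, \ldots, u_n \in S(t_H)$ of degree~$\leq d$. We have just shown that $\beta(H)\leq 3$.
A lower bound similar to Part\,(a) below, for representations of abelian groups, is\,\cite[Cor.\,3.6]{BGHR}.

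\begin{prop}\label{prop-sharp}
(a) If $\card \bar G \geq 3$, then $\beta(H) = 3$.

(b) If the characteristic of~$k$ is not~$2$, then $\beta(H) = \min(3, \dim H_{\ab})$.
\end{prop}

\begin{proof}
(a) The polynomials $u_1, \ldots, u_\ell$ are units of~$\cS_H$, hence scalar multiples of monomials in the~$t_g$,
and they generate $\BB_H^\times/k^\times$.
In a coinvariant monomial of degree~$\leq 2$, the total exponent of the variables~$t_g$ with $\bar g \neq 1$ is even.
But we can choose $g,h \in G(H)$ with $\bar g$, $\bar h$, $\bar g \bar h$ all different from~$1$,
and this total is odd for the unit $t_g t_h t_{(gh)^{-1}}$ of~$\BB_H$.

(b) Let $K = H_{\ab}$. If $K = k$, then $\BB_H = \cS_H$ and $\beta(H) = 1$.
If $\dim K = 2$, then $K$ is the group algebra of a group $\{1, g\}$ and $\CC_K = k[t_1^{\pm 1}, t_g^{\pm 2}]$,
so $\beta(H) \leq 2$ by Lemma\,\ref{lem-reduction}.

For the lower bounds we may extend scalars and assume that $k$ is infinite.
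Let $\alpha$ be a unit of the algebra~$K^*$ with $\alpha(1) = 1$.
The automorphism~$\tau_\alpha$ of~$\cS_H$ given by $t_x \mapsto t_{x_1} \alpha(\bar x_2)$ fixes the coinvariants of degree one.
If it fixes all of~$\BB_H$, then $\alpha$ is multiplicative, as we see by applying~$\eps$ to $\tau_\alpha(\sigma(x,y)) = \sigma(x,y)$.
For $\dim K = 2$, the choice $\alpha(g) \neq 0, \pm 1$ now shows that $\beta(H) \geq 2$.

Suppose moreover that $\alpha\circ S = \alpha^{-1}$.
A $K$-coinvariant tensor $\sum x\otimes y \in H\otimes H$ satisfies
$\sum x_0 \otimes y \otimes x_1 = \sum x\otimes y_0 \otimes S(y_1)$.
Hence the action of~$\alpha$ on its first factor agrees with that of~$\alpha^{-1}$ on the second, and the tensor is fixed by $\alpha\otimes\alpha$.
Since $2 \neq 0$, each coinvariant quadratic form comes from such a tensor.
So $\tau_\alpha$ fixes all coinvariant polynomials of degree~$\leq 2$.

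By\,(a), it only remains to find a non-multiplicative~$\alpha$ of this kind when $K \neq k[\bar G]$.
Take $x$ as in Lemma\,\ref{lem-elementary} for $k[\bar G] \subset K$.
Then $x - S(x) \in (1+g^{-1})x + k[\bar G]$ does not belong to~$k[\bar G]$.
Choose $\eta\in K^*$ that vanishes on~$k[\bar G]$ but not at $x - S(x)$, and let $\xi = \eta - \eta\circ S$.
Then $\xi$ is non-zero, $\xi\circ S = -\xi$, and $\xi$ is nilpotent because it vanishes on the coradical.
The elements $\alpha_c = (\eps + c\xi)(\eps - c\xi)^{-1}$, $c\in k$, are pairwise distinct and satisfy our two conditions on~$\alpha$.
Only finitely many of them can be multiplicative.
\end{proof}

In characteristic~$2$ with $\card\bar G \leq 2$ we have not determined the exact value of~$\beta(H)$.
We turn to the converse of Theorem\,\ref{th-cubic}.

\begin{prop}\label{prop-converse}
Let $H$ be a finite-dimensional Hopf algebra over a perfect field.
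If $\BB_H \cong k[\ZZ^a \times \NN^b]$ for some $a, b\geq 0$, then $H$ is pointed.
\end{prop}

\begin{proof}
Let $r$ be the number of simple subcoalgebras of~$H$.
Over the algebraic closure~$\bar k$, each of them becomes a sum of matrix coalgebras, which the Galois group permutes transitively.
So each~$\Theta_C$ has a single irreducible factor over~$k$, the group $\cS_H^\times/k^\times$ has rank~$r$, and $a\leq r$.

Let $d_1, \ldots, d_s$ be the sizes of all these matrix coalgebras; thus $s\geq r$.
As a variety, $\GG_{\bar k}$ is the product of $\prod_i \mathrm{GL}_{d_i}$ and an affine space.
Its $l$-adic cohomology, for a prime~$l$ invertible in~$k$, therefore has dimension $2^{d_1 + \cdots + d_s}$ over~$\QQ_l$.
Translations act trivially on it because $\GG$ is connected.
Since $\GG_{\bar k}/\Gamma(\bar k) \to (\GG/\Gamma)_{\bar k}$ is a universal homeomorphism,
$(\Spec\BB_H)_{\bar k}$ has the same cohomology as~$\GG_{\bar k}$. By hypothesis its dimension is~$2^a$.
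So $d_1 + \cdots + d_s = a \leq r \leq s$, which forces $r=s$ and $d_i = 1$ for all~$i$.
\end{proof}

\section{Beyond the pointed case}\label{sec-beyond}

From now on $H$ is finite-dimensional. We first solve~(GNP) when $H_{\ab}$ is pointed,
and then exhibit a further obstruction that can occur when it is not.

\subsection{A determinant criterion}

\begin{theorem}\label{th-criterion}
Let $H$ be a finite-dimensional Hopf algebra such that $H_{\ab}$ is pointed. Each of the following conditions implies the next:
\begin{itemize}
\item[(a)] the determinants of the split simple subcoalgebras of~$H$ generate $G(H_{\ab})$;
\item[(b)] the algebras $\BB_H$ and $\cS_H$ are isomorphic;
\item[(c)] \textup{(GNP)} has a positive answer for~$H$;
\item[(d)] $\BB_H$ is a unique factorization domain.
\end{itemize}
If all simple subcoalgebras of~$H$ are split, for instance if $k$ is algebraically closed, the four conditions are equivalent.
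\end{theorem}

Condition\,(a) holds whenever $G(H) \to G(H_{\ab})$ is onto, and so in particular when $H$ is pointed.

We need some notation for the proof. Let $K = H_{\ab}$.
Let $C_0 = k1, C_1, \ldots, C_r$ be the split simple subcoalgebras of~$H$, and $C_{r+1}, \ldots, C_s$ the other ones.
Write $\Theta_i = \Theta_{C_i}$ and $g_i = \det C_i$.

By the Nichols--Zoeller theorem (\cite[Th.\,3.1.5]{Mo}), $H^*$ is free over~$K^*$.
Hence the $K$-comodule~$H$ is a direct sum of copies of~$K$, and is injective.
Decompose $K = \bigoplus_{g\in\bar G} E_g$, where $E_g$ is an injective hull of~$kg$.
The inclusion $k1 \subset H$ extends to an embedding $E_1 \to H$, whose image we call~$E$.
Composing with the projection onto~$E_1$, we get a colinear surjection
\[
\phi: K \longrightarrow E \qquad\text{with}\quad \phi(1) = 1 \quad\text{and}\quad \phi(k[\bar G]) = k1 \, .
\]
The comodule~$E$ is injective and its socle is~$k1$.
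So $H = E\oplus N$ for some $K$-subcomodule~$N$ containing $C_1, \ldots, C_s$.
We introduce new variables~$\theta_i$, with $\delta(\theta_i) = \theta_i \otimes g_i$, and the $K$-comodule algebra
\[
R = k[\theta_1^{\pm 1}, \ldots, \theta_r^{\pm 1}] \otimes S(t_E)[t_1^{-1}] \, .
\]

\begin{lemma}\label{lem-R}
Under Condition\,\textup{(a)}, $R$ is cleft and $R^{\co}$ is isomorphic to~$R$ as an algebra.
\end{lemma}

\begin{proof}
Choose a chain of elementary extensions $k[\bar G] = K_0 \subset \cdots \subset K_e = K$.
Let $R_0 = k[\theta_1^{\pm 1}, \ldots, \theta_r^{\pm 1}, t_1^{\pm 1}]$ and $R_i = R_0[\, t_{\phi(a)} \,|\, a\in K_i \,]$.
Then $R_i$ is a $K_i$-comodule algebra, it is a polynomial algebra over~$R_0$ in $n_i = \dim\phi(K_i) - 1$ variables, and $R_e = R$.
The algebra $R_0^{\co}$ is the group algebra of a subgroup of finite index in~$\ZZ^{r+1}$, so it is isomorphic to~$R_0$.
It is thus enough to prove that $R_i$ is cleft over~$K_i$ and that $R_i^{\co}$ is a polynomial algebra over~$R_0^{\co}$ in $n_i$~variables.

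For $i=0$, Condition\,(a) provides for each $g\in\bar G$ a Laurent monomial~$\gamma(g)$ with $\delta(\gamma(g)) = \gamma(g)\otimes g$,
so $R_0$ is cleft.
Assume the claim for~$i$, and write $K_{i+1} = K_i[x]$ as in\,\eqref{eq-x}. The element
\[
\delta(\phi(x)) \in 1\otimes x + \phi(x) \otimes g + \phi(K_i) \otimes K_i
\]
does not lie in $E\otimes K_i$, so $\phi(x) \notin \phi(K_i)$. Hence $y = t_{\phi(x)}$ is a free variable over~$R_i$.
The extension $K_i \subset K_{i+1}$ has finite degree.
By Lemma\,\ref{lem-onevar} with $u = t_1$, the algebra $R_i[y]$ is cleft over~$K_{i+1}$,
and its coinvariants form a polynomial algebra in one variable over~$R_i^{\co}$.
Now lift a triangular basis of $\phi(K_{i+1})/\phi(K_i + kx)$ to~$\phi(K_{i+1})$.
The corresponding $n_{i+1} - n_i - 1$ variables freely generate $R_{i+1}$ over~$R_i[y]$ and satisfy the hypothesis of Lemma\,\ref{lem-noname}.
That lemma gives the claim for $i+1$.
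\end{proof}

\begin{proof}[Proof of Theorem\,\ref{th-criterion}]
(a) $\Rightarrow$ (b).
Let $P = S(t_N)[\Theta_1^{-1}, \ldots, \Theta_s^{-1}]$, and let $P_0$ be the same algebra with the trivial coaction.
As comodule algebras,
\[
\cS_H = S(t_E)[t_1^{-1}] \otimes P \cong (R\otimes P)/(\Theta_i - \theta_i \,|\, 1\leq i\leq r) \, .
\]
Let $\gamma: K\to R$ be a convolution-invertible colinear map, as provided by Lemma\,\ref{lem-R}.
Define an $R$-algebra automorphism~$\Phi$ of $R\otimes S(t_N)$ by
\[
\Phi(t_y) = \gamma(y_1) \, t_{y_0} \, , \qquad \Phi^{-1}(t_y) = \gamma^{-1}(y_1) \, t_{y_0} \qquad (y\in N) \, .
\]
If $(c_{ab})$ is the matrix attached to~$C_i$, then $\Phi(\Theta_i) = \mu_i \Theta_i$, where $\mu_i = \det(\gamma(\bar c_{ab}))$.
This element is a unit of~$R$, and $\delta(\mu_i) = \mu_i \otimes g_i$.
The elements~$\Phi^{-1}(t_y)$ are coinvariant, so $\Phi$ extends to an isomorphism of comodule algebras $R\otimes P \to R\otimes P_0$.
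For $1\leq i\leq r$ it sends $\Theta_i - \theta_i$ to $\mu_i(\Theta_i - \lambda_i)$,
where $\lambda_i = \theta_i \mu_i^{-1}$ is a unit of~$R^{\co}$.

Choose a basis of~$N$ that contains the matrix entries of $C_1, \ldots, C_r$ and bases of $C_{r+1}, \ldots, C_s$.
For each $1\leq i\leq r$, multiply by~$\lambda_i$ the variables in the first row of the $i$-th matrix, and leave all other variables fixed.
This defines a colinear $R$-algebra automorphism of $R\otimes P_0$ sending $\Theta_i - \lambda_i$ to $\lambda_i(\Theta_i - 1)$.
Altogether we obtain an isomorphism of comodule algebras
\[
\cS_H \cong R\otimes Q \, , \qquad Q = P_0/(\Theta_i - 1 \,|\, 1\leq i\leq r) \, ,
\]
in which $Q$ has the trivial coaction. By Lemma\,\ref{lem-R},
$\BB_H \cong R^{\co} \otimes Q \cong R\otimes Q \cong \cS_H$.

The implications (b) $\Rightarrow$ (c) $\Rightarrow$ (d) are clear.

(d) $\Rightarrow$ (a), assuming that $r=s$.
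We use the familiar line bundle on~$\GG/\Gamma$ associated with a character of~$\Gamma$.
For $g\in\bar G$, let $M = \{ a\in\cS_H \,|\, \delta(a) = a\otimes g \}$.
By flatness, \eqref{eq-Galois} restricts to a bijection $\cS_H \otimes_{\BB_H} M \to \cS_H \otimes g$.
In other words, multiplication $\cS_H \otimes_{\BB_H} M \to \cS_H$ is bijective.
By faithfully flat descent $M$ is an invertible $\BB_H$-module, and by\,(d) it is free.
A generator of~$M$ is then a unit of~$\cS_H$.
Generic determinants are irreducible, so this unit has the form $c \prod_i \Theta_i^{m_i}$ with $c\in k^\times$ and $m_i\in\ZZ$.
Hence $g = \prod_i g_i^{m_i}$.
\end{proof}

\begin{exa}\label{ex-negative}
Let $k = \mathbb C$ and $A = H^*$. Then $H_{\ab}$ is the algebra of functions on~$G(A)$, and it is pointed exactly when $G(A)$ is abelian.
In that case the theorem says that \emph{\textup{(GNP)} has a negative answer for~$H$ if and only if some group-like element~$\neq 1$ of~$A$
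has determinant one on every simple $A$-module.} Here are two instances.

(i) Let $A$ be the Kac--Paljutkin algebra, of dimension eight (see\,\cite{Ma2}).
The group~$G(A)$ is a Klein four-group with generators $x$ and~$y$ that are conjugate under a unit of~$A$.
So $xy^{-1}$ has determinant one on every module.

(ii) Let $A = u_\zeta(\mathfrak{sl}_2)$ be the small quantum group of dimension~$e^3$, where $\zeta$ has odd order $e\geq 3$.
The group~$G(A)$ is cyclic of order~$e$. On a simple module of dimension~$d$ its standard generator has the eigenvalues
$\zeta^{d-1}, \zeta^{d-3}, \ldots, \zeta^{1-d}$ (see\,\cite[Chap.\,VI]{Ka}), and their product is~$1$.
\end{exa}

\begin{rem}
The field of fractions does not detect these failures: it is purely transcendental whenever $K = H_{\ab}$ is pointed.
To see this, write $H \cong K\oplus N'$ as a $K$-comodule and let $R' = \cS_K \otimes S(t_{N'})$.
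By Lemma\,\ref{lem-noname} and Theorem\,\ref{th-cubic}, $R'^{\,\co}$ is a localized polynomial algebra.
Since $\bar G$ is finite, both $R'$ and~$\cS_H$ arise from~$S(t_H)$ by inverting coinvariant elements.
Thus $R'^{\,\co}$ and~$\BB_H$ are two localizations of the same domain~$S(t_H)^{\co}$.
\end{rem}

\subsection{Functions on an alternating group}

When $H$ is the algebra of functions on a finite group, Condition\,(a) of Theorem\,\ref{th-criterion} always holds, because $H = H_{\ab}$.
Nevertheless we have the following.

\begin{theorem}\label{th-alt}
For every $n\geq 4$, \textup{(GNP)} has a negative answer for the Hopf algebra of complex functions on~$\mathfrak A_n$.
\end{theorem}

Kassel and Masuoka showed in\,\cite[Prop.\,4.2]{KM2} that (GNP) for a function algebra implies Noether's problem for the group.
Noether's problem has long been known to have a positive answer for $\mathfrak A_4$ and~$\mathfrak A_5$
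(see\,\cite{STZ}, where all~$n$ are treated). So that implication cannot be reversed.

The proof uses two facts about the Chow ring $\CH^*(BG)$ of the classifying space of a finite group~$G$ over~$\mathbb C$.

\begin{itemize}
\item[(C1)]
If $G$ is a subgroup of $\GG = \prod_i \mathrm{GL}_{d_i}$, then $\CH^*(\GG/G)$ is the quotient of $\CH^*(BG)$ by the ideal generated
by the Chern classes of positive degree of the representations $G\to \mathrm{GL}_{d_i}$ (\cite[Sect.\,14]{To1}).

\item[(C2)]
There are restriction and transfer maps satisfying the double coset formula.
For an elementary abelian $p$-group~$V$, the ring $\CH^*(BV)/p$ is the symmetric algebra over~$\mathbb F_p$
on the character group of~$V$ (\cite[Chap.\,2]{To2}).
\end{itemize}

The idea of testing generation by Chern classes with an automorphism of an elementary abelian subgroup
that preserves conjugacy classes comes from Green and Leary\,\cite{GL}.

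\begin{proof}[Proof of Theorem\,\ref{th-alt}]
Let $G = \mathfrak A_n$, and suppose that (GNP) has a positive answer.
As $\BB_H$ is finitely generated, $\Spec\BB_H = \GG/G$ is then open in an affine space, so its Chow groups vanish in positive codimension.
The group~$\GG$ of units of~$\mathbb C[G]$ is a product of general linear groups.
By\,(C1) and induction on the degree, the ring $\CH^*(BG)$ is generated by Chern classes of representations.

Let $n'$ be the even one among $n-1$ and~$n$.
If $4$ divides~$n'$, set $p=2$, cut $\{1, \ldots, n'\}$ into blocks of size four, and take the transitive Klein four-group on each block.
Otherwise let $p$ be an odd prime factor of~$n'$, cut $\{1, \ldots, n'\}$ into blocks of size~$p$ (there are at least two),
and take a cyclic group of order~$p$ on each block.
The product $V\subset G$ of these groups is an elementary abelian $p$-group with the following properties.

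\begin{itemize}
\item[(i)]
$V$ is its own centralizer in the symmetric group.
Indeed, a permutation that centralizes~$V$ preserves each block, and commutes there with a transitive abelian group.

\item[(ii)]
$V$ is normalized by an odd permutation~$\tau$.
Take a transposition inside one block if $p=2$, and a suitable $(p-1)$-cycle inside one block otherwise.

\item[(iii)]
Each $v\in V$ commutes with an odd permutation.
If $p=2$, or if $v$ fixes a block pointwise, it commutes with a transposition.
Otherwise $v$ has two $p$-cycles, and it commutes with a product of $p$ transpositions that exchanges them.
\end{itemize}

By\,(iii), $\tau v\tau^{-1}$ is conjugate to~$v$ within~$G$ for each $v\in V$.
The restriction to~$V$ of any representation of~$G$ is therefore $\tau$-invariant up to isomorphism, and its Chern classes are fixed by~$\tau$.
Consequently, $\tau$ fixes every element of the image of $\CH^*(BG)$ in the polynomial ring $\Pi = \CH^*(BV)/p$.

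Let $W = N_G(V)/V$, and let $\omega\in\Pi$ be the product of all non-zero linear forms.
It is invariant under all automorphisms of~$V$, and it restricts to zero on every proper subgroup.
By the double coset formula,
\[
\operatorname{res}^G_V \operatorname{tr}_V^G (\omega f) = \omega \sum_{w\in W} w(f) \qquad (f\in \Pi) \, .
\]
The left-hand side is fixed by~$\tau$, so $\sum_{w\in W} \tau w(f) = \sum_{w\in W} w(f)$ for all $f\in\Pi$.
By\,(i) and\,(ii), the $2\card W$ automorphisms $w$ and~$\tau w$ of the domain~$\Pi$ are pairwise distinct.
This contradicts Dedekind's lemma on the linear independence of homomorphisms.
\end{proof}

\end{document}
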